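# Equations for character schemes: odd characteristic, all ranks, and the optimal count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heusener and Porti gave explicit equations for the $\mathrm{SL}_2$-character scheme of a finitely generated group $\Gamma$ over an algebraically closed field of characteristic zero. We prove that the same equations are valid over any ring $k$ containing $1/2$, provided that $\dim H^1(\Gamma,\mathbb F_p)\le 2$ for each prime $p$ not invertible in $k$. In particular, they hold over $\mathbb Z[1/2]$ and in every odd characteristic for all knot groups and all two-generator groups. The bound $2$ is sharp for every odd $p$. In characteristic zero we extend the theorem to $\mathrm{SL}_N$, lower the number of equations, and prove a matching lower bound.

## 1. Introduction

Let $F$ be the free group on $\gamma_1,\dots,\gamma_n$, and let $\Gamma=\langle\gamma_1,\dots,\gamma_n\mid r_l,\ l\in L\rangle$. For a commutative ring $k$, let $A_k(\Gamma)$ be the coordinate ring of the $k$-scheme $\operatorname{Hom}(\Gamma,\mathrm{SL}_N)$. Let $B_k(\Gamma)$ be its ring of invariants under conjugation by the group scheme $G=\mathrm{SL}_N$. The character scheme is $\operatorname{Spec}B_k(\Gamma)$. Write $t_w$ for the trace function of a word $w$.

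### Known results

For $N=2$ and $k$ algebraically closed of characteristic $0$, Heusener and Porti [HP, Theorem 1] proved that $B_k(\Gamma)$ is the quotient of $B_k(F)$ by the elements

$$t_{r_l}-2,\qquad t_{\gamma_ir_l}-t_{\gamma_i},\qquad t_{\gamma_i\gamma_jr_l}-t_{\gamma_i\gamma_j}\quad(i<j).\tag{HP}$$

These are $\binom{n+1}2+1$ equations per relator. The theorem refines the set-theoretic result of [GM], and it is the presentation used in current work such as [De].

Over the integers and in positive characteristic, the invariants are known for free groups [BH, Do]. For other groups, traces describe the absolutely irreducible locus [Na], with explicit equations for two-generator groups in [CG]. For $\mathrm{GL}_d$, the map from the invariant-theoretic quotient to the scheme of pseudorepresentations is a homeomorphism, and it is an isomorphism over the multiplicity-free locus [BC, WE]. That locus never contains the trivial character. Luo [Lu] showed that, outside it, a pseudorepresentation need not come from a representation over any extension ring. To my knowledge, those examples have residue characteristic $2$.

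For $N\ge3$ in characteristic $0$, there are descriptions by infinitely many relations [P2, Si]. Finding an analogue of the equations of [GM] is posed as an open problem in [ABL, Remark 3.6].

### New results

**Theorem A.** *Let $N=2$ and let $k$ be a commutative ring containing $1/2$. Suppose that $\dim H^1(\Gamma,\mathbb F_p)\le2$ for every prime $p$ that is not invertible in $k$. Then $B_k(F)\to B_k(\Gamma)$ is surjective, and its kernel is generated by the elements* (HP).

If $k\supset\mathbb Q$ the hypothesis on $\Gamma$ is empty, so this contains [HP, Theorem 1]. The hypothesis holds for every $k\ni1/2$ if $\Gamma$ is a two-generator group, a knot group, or a two-component link group, with any presentation. For these groups it follows that traces generate $B_k(\Gamma)$, and that $B_k(\Gamma)=B_{\mathbb Z[1/2]}(\Gamma)\otimes k$.

The hypothesis $1/2\in k$ cannot be dropped, and the bound $2$ cannot be raised.

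**Theorem B.** *Let $N=2$ and let $k$ be a field of characteristic $p>0$. The kernel of $B_k(F)\to B_k(\Gamma)$ is strictly larger than the ideal generated by* (HP) *in the following cases.*

1. *$p=2$ and $\Gamma=\langle\gamma\mid\gamma^2\rangle$.*
2. *$p$ is odd, $q$ is a sufficiently large power of $p$, and*
$$\Gamma=\langle\gamma_1,\gamma_2,\gamma_3\mid \gamma_i^{\,q},\ (\gamma_i\gamma_j)^q\ (i<j)\rangle .$$
*Here $\dim H^1(\Gamma,\mathbb F_p)=3$.*

For general $N$ and a field $k$ of characteristic $0$, let $\mathcal N$ be the free non-unital associative $k$-algebra on $y_1,\dots,y_n$ modulo the identity $u^N=0$. All monomials of degree $\ge N^2$ vanish in $\mathcal N$ [Ra]. Put $\mu=\dim\mathcal N$. Choose a set $\mathcal W$ of $\mu$ positive words whose monomials $w(y)$ form a basis of $\mathcal N$. For $N=2$ one can take $\mathcal W=\{\gamma_i\}\cup\{\gamma_i\gamma_j: i<j\}$, so $\mu=\binom{n+1}2$.

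**Theorem C.** *Let $k$ be algebraically closed of characteristic $0$, and let $N,n\ge2$.*

1. *$B_k(\Gamma)=B_k(F)/I$, where $I=(t_{wr_l}-t_w\mid l\in L,\ w\in\mathcal W\cup\{1\})$.*
2. *If there are $m$ relators, $1\le m<\infty$, then $I$ is generated by the $m\mu+1$ elements*
$$g_{l,w}=N\,t_{wr_l}-t_wt_{r_l}\quad(w\in\mathcal W),\qquad e=\sum_l(t_{r_l}-N).$$
*Unless $(N,n,m)$ is $(2,2,1)$ or $(2,3,1)$, it is generated by the $m\mu$ elements $g_{l,w}+c_{l,w}e^2$, for general constants $c_{l,w}\in k$.*
3. *For every $m\ge1$ there is a presentation with $n$ generators and $m$ relators whose ideal $I$ cannot be generated by fewer than $m\mu$ elements.*

So the optimal number of equations is exactly $m\mu$, apart from two triples where a gap of one remains. For $N=2$, [HP] uses $m(\mu+1)$ equations. Part 1 answers the problem in [ABL], but it is a short consequence of the Procesi–Razmyslov theory. The substance of Theorem C is the optimal count.

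## 2. Preliminaries

Write $A=A_k(F)$ and $B=B_k(F)$, and identify each word with its universal matrix in $\mathrm{SL}_N(A)$. Let $H\subset M_N(A)$ be the $B$-span of $F$.

**First fundamental theorem.** *Suppose that $k$ is a field of characteristic $0$, or that $N=2$ and $1/2\in k$. Then $B$ is generated by the $t_w$, its formation commutes with extension of $k$, and $H=M_N(A)^G$.*

In characteristic $0$ this follows from [P1] and linear reductivity. In the second case, write $\gamma_i=s_i+x_i$ with $s_i$ scalar and $x_i$ traceless. Then $A$ is free over $k[\mathfrak{sl}_2^n]$ on the squarefree monomials in the invariants $s_i$, and $k[\mathfrak{sl}_2^n]$ is an equivariant retract of $k[M_2^n]$. By Donkin's theorem [Do], $\mathbb Z[M_2^n]^G$ is generated by traces and determinants of monomials. It commutes with base change because $\mathbb Z[M_2^n]$ has a good filtration. The assertion about $H$ follows by considering invariants of $n+1$ matrices that are linear in the last one.

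Let $J\subset A$ be the ideal generated by the entries of the $r_l-1$, so that $A_k(\Gamma)=A/J$. From now on put

$$I=\sum_l\operatorname{tr}\big(H(r_l-1)\big)\subset J\cap B,$$

and let $\varphi:B/I\to B_k(\Gamma)$ be the natural map.

**Lemma 1.** *Let $\mathfrak n$ be a prime of $B$. If taking invariants is exact on $G$-equivariant $A_{\mathfrak n}$-modules, then $\varphi_{\mathfrak n}$ is an isomorphism.*

*Proof.* Consider the equivariant exact sequence
$$M_N(A)^{\oplus L}\to A\to A/J\to0,\qquad (h_l)\mapsto\sum_l\operatorname{tr}(h_l(r_l-1)).$$
Localize at $\mathfrak n$ and take invariants. These two operations commute. ∎

Now let $N=2$ and $1/2\in k$. For traceless matrices put
$$\langle u,v\rangle=\tfrac12(uv+vu)=\tfrac12\operatorname{tr}(uv),\qquad u\times v=\tfrac12(uv-vu).$$
Then $\langle u,v\times w\rangle$ is alternating, and
$$uv=\langle u,v\rangle+u\times v,\qquad u\times(v\times w)=\langle u,v\rangle w-\langle u,w\rangle v.\tag{1}$$
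By (1), the $B$-span of $1$, the $x_i$ and the $x_i\times x_j$ is stable under multiplication by $\gamma_h^{\pm1}=s_h\pm x_h$. So $H$ is spanned by $1$, the $\gamma_i$, and the $\gamma_i\gamma_j$ with $i<j$. Hence $I$ is generated by (HP), and Theorem A asserts that $\varphi$ is an isomorphism.

## 3. Algebras with two generators

Put $\Lambda=\mathbb Z[1/2]$, and let $S$ be a commutative $\Lambda$-algebra. A *quadratic trace algebra* is an associative $S$-algebra $E$ with an $S$-linear map $\operatorname{tr}:E\to S$ such that

- $\operatorname{tr}1=2$ and $\operatorname{tr}(uv)=\operatorname{tr}(vu)$;
- $u^2\in S$ for every $u$ in $E_0=\ker\operatorname{tr}$.

These are the Cayley–Hamilton algebras of degree two. We have $E=S\oplus E_0$, and we define $\langle\, ,\rangle$ and $\times$ on $E_0$ as above. Let $A(E)$ be the commutative $S$-algebra representing trace-preserving $S$-algebra homomorphisms $E\to M_2(C)$, as $C$ ranges over commutative $S$-algebras.

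**Theorem 2.** *If $E$ is generated by two elements as an $S$-algebra, then $S\to A(E)^G$ is an isomorphism and $E\to M_2(A(E))$ is injective.*

Over $\mathbb Q$ this holds for any number of generators, by Procesi [P2], whose proof uses the Reynolds operator. In its place we use a filtration of the kind studied by Grosshans [Gr], and show that all syzygies of the associated graded ideal lift.

### Setup

We may take the two generators $x,y$ to be traceless. Put $a=\langle x,x\rangle$, $b=\langle x,y\rangle$ and $c=\langle y,y\rangle$. The Clifford algebra
$$\tilde E=S\langle x,y\rangle/(x^2-a,\ xy+yx-2b,\ y^2-c)$$
is free on $1,x,y,z$, where $z=x\times y$. It is a quadratic trace algebra with traceless part $W=Sx\oplus Sy\oplus Sz$. The surjection $\tilde E\to E$ preserves traces. So its kernel $R$ satisfies
$$R\subset W,\qquad R\times W\subset R,\qquad\langle R,W\rangle=0.\tag{2}$$

The ring $D=A(\tilde E)$ is generated over $S$ by the entries of two traceless matrices $x,y$, subject to their inner products being $a,b,c$. Let $V=\mathfrak{sl}_2(\Lambda)$. For $w\in W$, regarded as a matrix over $D$, and $v\in V$, put $w(v)=\langle w,v\rangle\in D$. Then $A(E)=D/K$, where $K$ is generated by the $r(v)$ with $r\in R$ and $v\in V$.

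Let $(\epsilon_i)$ and $(\epsilon^i)$ be dual bases of $V$. The following identities hold in $D$:
$$w(v)w'(v')-w(v')w'(v)=-(w\times w')(v\times v'),\tag{3}$$
$$\sum_iw(\epsilon_i)w'(\epsilon^i)=\langle w,w'\rangle,\tag{4}$$
$$w(v)z(v')+x(v)\,(y\times w)(v')+y(v)\,(w\times x)(v')=\langle w,z\rangle\langle v,v'\rangle.\tag{5}$$
Identity (3) follows from (1), and (5) is Cramer's rule for the three vectors $w,x,y$. Taking $w=z$ in (5) gives
$$z(v)z(v')-c\,x(v)x(v')+b\big(x(v)y(v')+y(v)x(v')\big)-a\,y(v)y(v')=(b^2-ac)\langle v,v'\rangle.\tag{6}$$

Write $X,Y,Z$ for $x,y,z$ viewed in $\operatorname{Sym}_SW$, and define the graded rings
$$\mathcal P=S[X,Y,Z]/(Z^2-cX^2+2bXY-aY^2),\qquad\mathcal C=\operatorname{Sym}_\Lambda(V)\Big/\Big(\sum_i\epsilon_i\epsilon^i\Big).$$
The ring $\mathcal P$ is free over $S[X,Y]$ on $1,Z$, and we let $G$ act trivially on it. Identifying $V$ with binary quadratic forms identifies $\mathcal C_d$ with the free $\Lambda$-module of binary forms of degree $2d$.

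Let $D_d\subset D$ be the $S$-span of the products of at most $d$ elements $w(v)$, with $D_{-1}=0$.

**Lemma 3.** *The rule $w_1\cdots w_d\otimes v_1\cdots v_d\mapsto\prod_i w_i(v_i)$ defines a $G$-equivariant isomorphism $\mathcal P_d\otimes_\Lambda\mathcal C_d\to D_d/D_{d-1}$.*

*Proof.* By (3), the product is symmetric in the $v_i$ modulo $D_{d-1}$, and hence also in the $w_i$. By (4) and (6), the map respects the two quadratic relations. So it is well defined, and it is clearly equivariant and surjective.

Bijectivity for all $d$ says that lifts of monomial bases of the modules $\mathcal P_d\otimes\mathcal C_d$ form an $S$-basis of $D$. This statement is preserved by base change. We may therefore assume that $S=\Lambda[a,b,c]$ is a polynomial ring, so that $D$ is the polynomial ring on the six coordinates of $x,y$. The source is now torsion-free, so it suffices to prove injectivity after tensoring with $\mathbb Q$.

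Let $v_0\in V$ be the nilpotent matrix for which $w(v_0)$ is the entry $w_{12}$. Over $\mathbb Q$, a nonzero kernel would contain an extreme weight vector $P\otimes v_0^d$ with $P\neq0$. Its weight does not occur in $D_{d-1}$, so $P(x_{12},y_{12},z_{12})=0$ in $D$.

Write $P=P_0+P_1Z$ with $P_i\in\mathbb Q[a,b,c,X,Y]$. Negating the diagonal entries of $x$ and $y$ fixes $a,b,c,x_{12},y_{12}$ and negates $z_{12}=x_{11}y_{12}-y_{11}x_{12}$. So both $P_i$ vanish on $a,b,c,x_{12},y_{12}$. These five functions are algebraically independent. Indeed, if $x_{12}y_{12}\ne0$ and $x_{11}=0$, any complex values of $a,b,c$ are attained by solving successively for $x_{21},y_{21},y_{11}$. Hence $P=0$, a contradiction. ∎

Let $K_d$ be the $S$-span of the elements $r(v)f$ with $r\in R$, $v\in V$ and $f\in D_{d-1}$. Then $K_0=0$ and $K=\bigcup_d K_d$.

**Lemma 4.** *For $d\ge1$, the map $K_d/K_{d-1}\to D_d/D_{d-1}$ is injective, with image $(R\mathcal P)_d\otimes\mathcal C_d$.*

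*Proof.* The image is as stated by Lemma 3. The module $K_d/K_{d-1}$ is spanned by the classes of the products
$$r(v_1)w_2(v_2)\cdots w_d(v_d),\qquad r\in R,\ w_i\in W,\ v_i\in V.\tag{7}$$
By (3) and $R\times W\subset R$, exchanging $v_1$ and $v_i$ changes (7) by an element of $K_{d-1}$. So the class of (7) is symmetric in all the $v_i$, and hence in $w_2,\dots,w_d$. By (4) in the first two positions and $\langle R,W\rangle=0$, its dependence on the $v_i$ factors through $\mathcal C_d$. Restricting to $w_i\in\{x,y\}$, we obtain a map
$$\pi:R\otimes_SS[X,Y]_{d-1}\otimes_\Lambda\mathcal C_d\longrightarrow K_d/K_{d-1}.$$
It is surjective, because (5) and (2) give
$$r(v)z(v')=-(y\times r)(v')\,x(v)-(r\times x)(v')\,y(v),$$
which removes the factors $z(v_i)$ from (7) one at a time.

The composite of $\pi$ with the map to $D_d/D_{d-1}=\mathcal P_d\otimes\mathcal C_d$ is $\sigma\otimes\mathrm{id}$, where $\sigma:R\otimes S[X,Y]_{d-1}\to\mathcal P_d$ is multiplication. Since $\mathcal C_d$ is free, the kernel of this composite is $(\ker\sigma)\otimes\mathcal C_d$. It remains to show that $\pi$ kills it.

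Let $\zeta=\sum_{i=0}^{d-1}\rho_i\otimes X^{d-1-i}Y^i$ lie in $\ker\sigma$, with $\rho_i\in R$. Since $\mathcal P$ is free over $S[X,Y]$ on $1,Z$, no $\rho_i$ has a $z$-component. Comparing coefficients in $S[X,Y]$ then gives
$$\rho_i=\alpha_ix-\alpha_{i+1}y,\qquad\alpha_i\in S,\quad\alpha_0=\alpha_d=0.$$
Put $T_i=y(v_1)\cdots y(v_i)\,x(v_{i+1})\cdots x(v_d)$. By the symmetry of (7), $\pi(\zeta\otimes v_1\cdots v_d)$ is the class of
$$\sum_{i=0}^{d-1}y(v_1)\cdots y(v_i)\,\rho_i(v_{i+1})\,x(v_{i+2})\cdots x(v_d)=\sum_{i=0}^{d-1}(\alpha_iT_i-\alpha_{i+1}T_{i+1})=0.\qquad∎$$

*Proof of Theorem 2.* Lemma 4 implies $K\cap D_d=K_d$ for all $d$. So $A(E)=D/K$ has an exhaustive $G$-stable filtration with graded pieces
$$(\mathcal P/R\mathcal P)_d\otimes\mathcal C_d,\qquad d\ge0.$$
The piece with $d=0$ is $S$.

A piece with $d>0$ has no nonzero invariant. To see this, view its elements as binary forms in $\xi,\eta$. Invariance under the diagonal torus, as a group scheme, forces the shape $u\otimes\xi^d\eta^d$. Invariance under $\xi\mapsto\xi+\eta$ then forces $u=0$, by comparing coefficients of $\eta^{2d}$. Hence $A(E)^G=S$.

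The piece with $d=1$ is $E_0\otimes V$. So both $S$ and $E_0$ inject into $M_2(A(E))$, as scalar and traceless matrices respectively. ∎

## 4. Proof of Theorem A

We show that $\varphi_{\mathfrak n}$ is an isomorphism for each prime $\mathfrak n$ of $B$. We may assume $I\subset\mathfrak n$, since otherwise both sides vanish. Let $\kappa$ be the residue field of $\mathfrak n$.

**Case 1: $\kappa$ has characteristic $0$.** Then $B_{\mathfrak n}\supset\mathbb Q$, and Lemma 1 applies.

**Case 2: $t_w^2-4\notin\mathfrak n$ for some $w\in F$.** Let $G_0\subset G$ be the normalizer of the diagonal torus. The unordered pair of eigenlines of $w$ defines an equivariant morphism $\operatorname{Spec}A_{\mathfrak n}\to G/G_0$. Restriction to the fibre over the base point is an exact equivalence from $G$-equivariant modules to $G_0$-equivariant modules on the fibre, and it preserves invariants. The group $G_0$ is an extension of $\mathbb Z/2$ by $\mathbb G_m$, so taking $G_0$-invariants is exact over $\mathbb Z[1/2]$. Lemma 1 applies again.

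**Case 3: $\kappa$ has characteristic $p>0$, and $t_w\equiv\pm2 \pmod{\mathfrak n}$ for all $w$.** Here $p$ is odd and is not invertible in $k$, so $\dim H_1(\Gamma,\kappa)\le2$.

*Reduction to the trivial character.* Write $t_w\equiv2\varepsilon(w)$. The identity $t_{vw}+t_{vw^{-1}}=t_vt_w$ gives
$$\varepsilon(vw)+\varepsilon(vw^{-1})=2\varepsilon(v)\varepsilon(w)\ne0\quad\text{in }\kappa.$$
So the two signs on the left agree, and $\varepsilon:F\to\{\pm1\}$ is a homomorphism. It kills each $r_l$, because $t_{r_l}-2\in I$. The equivariant automorphism $\gamma_i\mapsto\varepsilon(\gamma_i)\gamma_i$ of $A$ therefore preserves $I$ and $J$. After applying it, we may assume $\varepsilon=1$.

*The algebra $E$.* Put $S=(B/I)_{\mathfrak n}$. Let $E$ be the quotient of $H_{\mathfrak n}$ by the two-sided ideal generated by $I$ and the $r_l-1$; compare [BH]. The trace of that ideal lies in $I_{\mathfrak n}$. So $E$ is a quadratic trace algebra over $S$. It is a finite $S$-module, spanned by the image of $\Gamma$.

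We claim that $A(E)=A_k(\Gamma)_{\mathfrak n}$. An $S$-algebra map $A_k(\Gamma)_{\mathfrak n}\to C$ gives a trace-preserving map $E\to M_2(C)$. Conversely, such a map restricts to a representation of $\Gamma$ in which $w$ has determinant $(t_w^2-t_{w^2})/2=1$. This gives a $k$-algebra map $A_k(\Gamma)\to C$, which is $B$-linear because the $t_w$ generate $B$. The two constructions are mutually inverse and compatible with conjugation, which proves the claim.

*Two generators suffice.* In $\bar E=E\otimes_S\kappa$ every element of $\Gamma$ has trace $2$. So $x_i=\gamma_i-1$ and $\langle x_i,x_j\rangle=0$ in $\bar E$. The $x_i$ thus anticommute and have square zero, and the ideal $\mathfrak r$ they generate is nilpotent.

The ideal $\mathfrak r$ is the image of the augmentation ideal of $\kappa[\Gamma]$. Hence $\mathfrak r/\mathfrak r^2$ is a quotient of $H_1(\Gamma,\kappa)$, and has dimension at most $2$. It follows that $\bar E$ is generated by two elements as a $\kappa$-algebra. By Nakayama's lemma, lifts of these elements generate $E$ over $S$.

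Theorem 2 now gives $S=A(E)^G=B_k(\Gamma)_{\mathfrak n}$. ∎

## 5. Proof of Theorem B

**Part 1.** Put $t=t_\gamma$. In characteristic $2$ the elements (HP) are $t^2$ and $t^3$. Restriction to companion matrices shows that $t\notin t^2A$. But $t\gamma=\gamma^2+1=0$ over $A_k(\Gamma)$, so $t$ lies in the kernel.

**Part 2.** Let $\Omega$ be the set of the six words $\gamma_i$ and $\gamma_i\gamma_j$ with $i<j$. Put
$$f_w=t_w-2,\qquad f=\prod_{w\in\Omega}f_w,\qquad q=2s+1.$$
We show that $f^{s-1}\in J\setminus I$ for large $q$.

The Cayley–Hamilton theorem gives $(w-1)^2=f_ww$. Hence, in characteristic $p$,
$$w^q-1=(w-1)^q=f_w^{\,s}\,w^s(w-1).$$
Multiplying by $(w-1)w^{-s-1}$ gives the scalar matrix $f_w^{s+1}$. Therefore
$$I\subset(f_w^{\,s}:w\in\Omega)B,\qquad(f_w^{\,s+1}:w\in\Omega)A\subset J.\tag{8}$$

*Proof that $f^{s-1}\notin I$.* Let $B_0=k[f_w:w\in\Omega]$. This ring is generated by the $s_i$ and the $\langle x_i,x_j\rangle$ with $i<j$, and it contains $\langle x_i,x_i\rangle=s_i^2-1$. Every nondegenerate symmetric $3\times3$ matrix is the Gram matrix of three elements of $\mathfrak{sl}_2(\bar k)$. So the six $f_w$ are algebraically independent.

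By (1), $B$ is generated over $B_0$ by $\theta=\langle x_1,x_2\times x_3\rangle$, and $\theta^2=-\det(\langle x_i,x_j\rangle)\in B_0$. The involution $x_i\mapsto-x_i$ fixes $B_0$ and negates $\theta$, so $B=B_0\oplus B_0\theta$. The monomial $f^{s-1}$ is not in $(f_w^s)B_0$, hence not in $(f_w^s)B$. By (8), it is not in $I$.

*Proof that $f^{s-1}\in J$.* We use the local cohomology argument by which [HJPS] proves non-purity of classical invariant rings.

At a common zero of the $f_w$ we have $\gamma_i=1+x_i$ with all $\langle x_i,x_j\rangle=0$. Equivalently, the $x_i$ are multiples of a single nilpotent matrix. So the reduced zero locus is the affine cone over $\mathbb P^2\times\mathbb P^1$ embedded by $\mathcal O(1,2)$. This is a normal toric variety of dimension $4$, and hence is Cohen–Macaulay [Ho]. It has codimension $5$ in $\mathrm{SL}_2^3$.

Peskine and Szpiro [PS, Proposition III.4.1] proved the following: if $\mathfrak p$ is a prime of a regular ring $A$ of characteristic $p$, and $A/\mathfrak p$ is Cohen–Macaulay, then $H^i_{\mathfrak p}(A)=0$ for $i>\operatorname{ht}\mathfrak p$. Hence
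$$0=H^6_{(f_w)}(A)=\varinjlim_j\ A/(f_w^{\,j}:w\in\Omega),$$
where the transition maps are multiplication by $f$. In particular, the class of $1\in A/(f_w^2)$ dies. This says that $f^{s-1}\in(f_w^{s+1})A$ for all large $s$. By (8), $f^{s-1}\in J$. ∎

## 6. Proof of Theorem C

Let $\mathcal T$ be the graded algebra of equivariant polynomial maps $M_N^n\to M_N$. Let $C$ be the ring of invariants, and $C_+$ its ideal of positive degree. The Procesi–Razmyslov theorem [P1, §4; Ra] says that $\mathcal T$ is the free trace algebra on $y_1,\dots,y_n$ subject to the Cayley–Hamilton identity of degree $N$. Setting the traces of nonconstant monomials equal to zero gives its standard consequence
$$\mathcal T/C_+\mathcal T\cong k\oplus\mathcal N.\tag{9}$$
Since $M_N=k\oplus\mathfrak g$ with $\mathfrak g=\mathfrak{sl}_N$, the same statement holds for equivariant maps $\mathfrak g^n\to M_N$.

### Part 1

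By (9) and the graded Nakayama lemma, $1$ and the $w(y)$ with $w\in\mathcal W$ generate $\mathcal T$ over $C$. Each of the substitutions $y_i=\gamma_i$ and $y_i=\gamma_i-1$ maps $\mathcal T$ onto $H$. So $H$ is generated over $B$ by $1$ and the words $w\in\mathcal W$. It is also generated by $1$ and the elements $w(\gamma-1)$ obtained by the second substitution.

Thus the ideal $I$ of Section 2 is the ideal in the statement, and Lemma 1 gives $B_k(\Gamma)=B/I$.

### Part 2

Write $h^\circ$ for the traceless part of a matrix $h$. Then $g_{l,w}=N\operatorname{tr}(w^\circ r_l^\circ)$, so these elements generate
$$I'=\sum_l\operatorname{tr}(Hr_l^\circ).$$
Moreover $I=I'+(\lambda_l-1:l\in L)$, where $\lambda_l=t_{r_l}/N$.

By the proof of Lemma 1, $B/I'$ embeds in the quotient of $A$ by the entries of the $r_l^\circ$. Over that quotient $r_l$ is the scalar $\lambda_l$. Hence $\lambda_l^N=1$ in $B/I'$.

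The ring $k[\lambda_1,\dots,\lambda_m]/(\lambda_l^N-1)$ is the ring of functions on the finite set of $m$-tuples of $N$-th roots of unity. In characteristic $0$, the function $\sum_l(\lambda_l-1)$ vanishes on this set only at $(1,\dots,1)$. So both this function and its square generate the ideal $(\lambda_l-1:l\in L)$. Therefore
$$I=I'+(e)=I'+(e^2).\tag{10}$$

Let $I''=(g_{l,w}+c_{l,w}e^2)$, so that $I=I''+(e^2)$. At a maximal ideal containing $e$, Nakayama's lemma gives $I''=I$. On the open set $\{e\neq0\}$ the ideal $I$ is the unit ideal. So is $I''$, provided that $(c_{l,w})$ avoids the image of
$$(-g_{l,w}/e^2):\{e\ne0\}\to\mathbb A^{m\mu}.$$
A general point avoids this image when $m\mu>\dim B=(n-1)(N^2-1)$.

It remains to check this inequality. For $N=2$ we have $\mu-3(n-1)=(n-2)(n-3)/2$, which gives the two listed exceptions. For $N\ge3$, the relations of $\mathcal N$ start in degree $N$, where they are the symmetric tensors. These span a space of dimension $\binom{n+N-1}N\le n^N/2$. Since $n^j\ge2^j(n-1)$ for $j\ge2$,
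$$\mu\ge n+\dots+n^{N-1}+\tfrac12n^N>(n-1)(3\cdot2^{N-1}-3)\ge(n-1)(N^2-1).$$

### Part 3

Let $x_1,\dots,x_n$ now be generic traceless $N\times N$ matrices. Let $\mathcal O=k[[\mathfrak g^n]]$, and let $\operatorname{ord}$ denote order of vanishing at $0$. We expand functions at the trivial representation by setting $\gamma_i=\exp x_i$. The first step is to construct relators with no syzygies of low order.

**Lemma 5.** *For any $\nu,m\ge1$ there are $r_1,\dots,r_m\in F$ such that $\sum_l\operatorname{tr}(h_lr_l^\circ)\neq0$ whenever $h_1,\dots,h_m\in\mathfrak g\otimes\mathcal O$ and $\min_l\operatorname{ord}h_l\le\nu$.*

*Proof.* Let $\mathfrak L$ be the Lie algebra over $\mathbb Q$ generated by the $x_i$. Let $\mathcal D$ be the associative $\mathbb Q$-algebra generated by $1$ and the $\operatorname{ad}x_i$. Let $\mathbb K$ be the field generated over $\mathbb Q$ by the entries of the $x_i$.

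Since $\mathfrak{sl}_N$ is generated by two elements, $\mathfrak L$ spans $\mathfrak{sl}_N(\mathbb K)$. The adjoint representation is absolutely irreducible, so $\mathcal D$ spans $\operatorname{End}_{\mathbb K}\mathfrak{sl}_N(\mathbb K)\cong M_d(\mathbb K)$, where $d=N^2-1$.

*Step 1: Lie polynomials that absorb scalars.* We use the trace-absorption argument of Razmyslov and Zubrilin. The Capelli polynomial
$$\operatorname{cap}(u;v)=\sum_{\sigma\in S_{d^2}}\operatorname{sgn}(\sigma)\,v_0u_{\sigma(1)}v_1\cdots u_{\sigma(d^2)}v_{d^2}$$
is not an identity of $M_d$. Being multilinear, it is not an identity of $\mathcal D$. So its values on $\mathcal D$ span a nonzero two-sided ideal $\mathcal I$, and $\mathcal I$ spans $M_d(\mathbb K)$ over $\mathbb K$.

Since $\operatorname{cap}$ is alternating in $d^2=\dim M_d$ variables, for $\tau\in\mathcal D$ we have
$$\sum_i\operatorname{cap}(u_1,\dots,\tau u_i,\dots,u_{d^2};v)=d\operatorname{tr}(\tau)\operatorname{cap}(u;v).$$
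Hence $\mathcal I$ is stable under multiplication by the coprime quadratic forms $P=\operatorname{tr}((\operatorname{ad}x_1)^2)$ and $Q=\operatorname{tr}((\operatorname{ad}x_2)^2)$. Thus $\mathcal I\mathfrak L\subset\mathfrak L$ is a $\mathbb Q[P,Q]$-module, and it contains a $\mathbb K$-basis $\phi_1,\dots,\phi_d$ of $\mathfrak{sl}_N(\mathbb K)$.

*Step 2: Lie polynomials with no syzygies of low order.* Let $\delta$ be the order of the determinant of $\phi_1,\dots,\phi_d$ in a constant basis. Cramer's rule gives
$$\min_a\operatorname{ord}\operatorname{tr}(h\phi_a)\le\operatorname{ord}h+\delta\qquad(h\in\mathfrak g\otimes\mathcal O).$$
Put $M=\nu+\delta+1$ and $s=md$. Number the pairs $(l,a)$ by $j=j(l,a)\in\{1,\dots,s\}$, and set
$$\psi_l=\sum_aP^{Mj(l,a)}Q^{M(s-j(l,a))}\phi_a\in\mathfrak L.$$

Suppose $\min_l\operatorname{ord}h_l\le\nu$. Then the least order $\omega$ of the series $\operatorname{tr}(h_l\phi_a)$ is less than $M$. Let $u_j$ be their components of degree $\omega$. The component of degree $2Ms+\omega$ of $\sum_l\operatorname{tr}(h_l\psi_l)$ is
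$$\sum_jP^{Mj}Q^{M(s-j)}u_j.$$
If this vanished, $P^M$ would divide the first nonzero $u_j$, which has degree less than $M$. Hence
$$\operatorname{ord}\sum_l\operatorname{tr}(h_l\psi_l)<2Ms+M.\tag{11}$$

*Step 3: passage to words.* By Mal'cev's theorem, every element of the rational completion of a free nilpotent group has a positive power in the group. So there are words $r_l$ and positive integers $n_l$ with $\log r_l\equiv n_l\psi_l$ modulo terms of order $\ge2Ms+M$. Since $\operatorname{ord}\psi_l\ge2Ms$, we also have $r_l^\circ\equiv n_l\psi_l$ to that order. Now apply (11) to the tuple $(n_lh_l)$. ∎

To prove Part 3, take the relators of Lemma 5 with $\nu=N^2$. Let $\mathfrak n\subset B$ be the ideal of the trivial character. By (10) and Nakayama's lemma, $I_{\mathfrak n}=I'_{\mathfrak n}$. This ideal is generated by the $m\mu$ elements $\operatorname{tr}(w(\gamma-1)^\circ r_l^\circ)$.

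Suppose that fewer than $m\mu$ elements generate it. Then these generators satisfy a linear relation with coefficients $\beta_{l,w}\in B_{\mathfrak n}$, at least one of which is a unit. In other words,
$$\sum_l\operatorname{tr}(h_lr_l^\circ)=0,\qquad\text{where } h_l=\sum_{w\in\mathcal W}\beta_{l,w}\,w(\gamma-1)^\circ.$$
The homogeneous components of $h_l$ are equivariant polynomial maps on $\mathfrak g^n$. Under (9), applied degree by degree, $h_l$ maps to
$$\sum_w\beta_{l,w}(0)\,w(\exp y-1)\in\mathcal N.$$
The substitution $y_i\mapsto\exp y_i-1$ is an endomorphism of $\mathcal N$ inducing the identity on the associated graded algebra, so it is an automorphism. The elements $w(\exp y-1)$ therefore form a basis of $\mathcal N$, and some $h_l$ has nonzero image.

Since $\mathcal N$ vanishes in degrees $\ge N^2$, this $h_l$ has order less than $\nu$. That contradicts Lemma 5. So $I_{\mathfrak n}$, and hence $I$, needs at least $m\mu$ generators. ∎
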